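\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\inv}{\operatorname{inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The range of the valuative section conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the complete discretely valued fields, and the closed subfields of $\mathbb{C}_p$, over which every Galois section of a proper hyperbolic curve fixes a Berkovich point. For example, if $\kappa$ has characteristic zero, this holds over $\kappa((t))$ exactly when $\kappa(\sqrt{-1})$ does not contain $\Qbar$. This extends theorems of Pop--Stix and Hoshi--Mochizuki, and corrects a theorem of Pajwani which was stated for all complete fields. When the residue field is finitely generated over $\Q$, we also obtain fixed points for varieties fibred into proper hyperbolic curves, with no condition on the value group.
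\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
A geometrically connected variety $X$ over a field $k$ comes with an extension of étale fundamental groups
$$
1\to\pi_1(X_{\kbar})\to\pi_1(X)\to\Gal_k\to1,
$$
which is split by each rational point. Grothendieck's section conjecture predicts that a proper hyperbolic curve over a suitable arithmetic field has no other sections. Over a valued field one can ask for less, namely that each section should fix a Berkovich point.

Let $k$ be complete for a non-trivial real valuation, with value group $\Lambda$ and residue field $\kappa$ of characteristic $p\geq0$. Let $\Omega$ be the completion of $\kbar$. The \emph{neighbourhoods} of a section $s$ are the finite étale covers $Y\to X$ given by the open subgroups of $\pi_1(X)$ which contain $s(\Gal_k)$. For $X$ proper, we call $s$ \emph{valuative} if
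$$
\varprojlim_Y\,(Y^{an}_\Omega)^{\Gal_k}\neq\emptyset,
$$
where $Y$ runs over the neighbourhoods of $s$. We say that \emph{$k$ satisfies} (V) if every section of every smooth proper geometrically connected $k$-curve of genus $\geq2$ is valuative. The first result of this kind is the following.

\begin{thm}[Pop--Stix \cite{PS}]\label{popstix}
Every finite extension of $\Q_p$ satisfies \textup{(V)}.
\end{thm}

This is the starting point of the recent preprint \cite{OAI} on the full $p$-adic section conjecture, which we do not use. The combinatorial section conjecture of Hoshi and Mochizuki \cite{HM4} extends the fixed point statement to complete discretely valued fields for which some $\ell$-adic cyclotomic character $\chi_\ell$, with $\ell\neq p$, has infinite image. Pajwani \cite[Theorems 1.4 and 1.6]{Paj} states that sections are valuative over every complete field, for all proper curves of genus $\geq1$ and for varieties fibred into such curves.

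This last statement is false. It fails for hyperbolic curves over $\mathbb{C}((t))$ (Lemma \ref{projective}), and for a Tate curve over $\Q_p$ (Section \ref{genusone}). The gap is in \cite[Lemma 3.6]{Paj}, which asserts that $\mathrm{Map}(BH,\widehat{S})\cong\widehat{S}$ for a profinite group $H$ and a finite complex $S$. When $H=\widehat{\Z}$ and $S$ is a circle, the left hand side has $\widehat{\Z}$ as its set of components.

Our aim is to find the fields over which the statement does hold. Let $\kappa_0$ be the algebraic closure of the prime field in $\kappa$, and put
$$
\Sigma(\kappa):=\{\ell\neq p\text{ prime}:\ \Gal_{\kappa_0}\text{ has a closed subgroup isomorphic to }\Z_\ell\}.
$$

\begin{thm}\label{main1}
Suppose that $\bigcap_n\ell^n\Lambda=0$ for every prime $\ell\neq p$, as is the case if $k$ is discretely valued. Then $k$ satisfies \textup{(V)} if and only if $\Sigma(\kappa)\neq\emptyset$. Explicitly:
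\begin{enumerate}
\item if $p=0$, then \textup{(V)} holds if and only if $\Qbar\not\subseteq\kappa(\sqrt{-1})$;
\item if $p>0$, then \textup{(V)} holds if and only if $\chi_\ell$ has infinite image for some $\ell\neq p$.
\end{enumerate}
\end{thm}

So the cyclotomic hypothesis of \cite{HM4} is necessary when $p>0$, but not when $p=0$. For instance, (V) holds over $\Q^{\mathrm{ab}}((t))$ and $\Q^{\mathrm{solv}}((t))$, where every $\chi_\ell$ is trivial. The positive half of the theorem also holds for affine curves and henselian fields: see Theorem \ref{positive}. For algebraic extensions of local fields we can dispense with the hypothesis on $\Lambda$.

\begin{thm}\label{main2}
Let $F$ be a non-archimedean local field of residue characteristic $p$, let $k_0/F$ be a separable algebraic extension which is not separably closed, and let $k$ be its completion. Then $k$ satisfies \textup{(V)} if and only if $\ell^\infty\nmid[k_0:F]$ for some prime $\ell\neq p$.
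\end{thm}

In particular, over the fixed field of a Sylow pro-$p$ subgroup of $\Gal_{\Q_p}$ there are sections which fix no Berkovich point. Allowing genus one, we obtain the exact range of \cite[Theorem 1.4]{Paj} among discretely valued fields.

\begin{thm}\label{main3}
Let $k$ be discretely valued. All sections of all smooth proper geometrically connected $k$-curves of genus $\geq1$ are valuative if and only if $p=0$ and $\chi_\ell^2\neq1$ for every prime $\ell$.
\end{thm}

Finally, our methods give a result in every dimension.

\begin{thm}\label{main4}
Suppose that $\kappa$ is finitely generated over $\Q$, with $\Lambda$ arbitrary. Let
$$
X=X_n\to X_{n-1}\to\dots\to X_0=\Spec(k)
$$
be a sequence of smooth proper morphisms whose fibres are geometrically connected curves of genus $\geq2$. Then every section of $X$ is valuative.
\end{thm}

We do not obtain a criterion covering every complete field. Remark \ref{nocriterion} shows that such a criterion cannot depend on $\kappa_0$ and $\Lambda$ alone.

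As in \cite{Har} and \cite{Paj}, we use group actions on profinite trees. The strategy of showing that inertia has a small non-empty fixed locus comes from \cite{PS} and \cite{HM4}. There are two new ingredients. The first is Theorem \ref{cusps}, on sections fixing two cusps, which takes the place of the cyclotomic character. Its proof uses a degeneration to $\mathbb{P}^1\setminus\{0,1,\infty\}$ in the manner of \cite{Mat} and \cite{HMN}, and then Belyi maps and cross-ratios, which are also combined in \cite{Sti}. The second is Theorem \ref{tower}, which constructs sections over certain fields of cohomological dimension two. It is modelled on the fact that surjections from a surface group of large genus to a finite group are controlled by $H_2$ (see \cite{DT}). Non-geometric sections of geometrically pro-$p$ fundamental groups were first found by Hoshi \cite{Hos10}, by a different method.

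\subsection{Outline}
Section \ref{background} gives an obstruction to being valuative. Section \ref{trees} collects results on profinite trees, and Section \ref{curvetree} describes the tree attached to a curve. Section \ref{cuspsection} proves the theorem on cusps. In Section \ref{fixed} we prove the positive results, including Theorem \ref{main4}. In Section \ref{nofixed} we construct non-valuative sections and finish the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}.

\subsection{Notation}
From now on $k$ is only assumed henselian for a non-trivial valuation $v\colon k^\times\to\mathbb{R}$, and we say when it is complete. The symbols $\Lambda,\kappa,\kappa_0,p,\Omega$ keep their meanings. If $p=0$, then ``prime to $p$'' is no condition and pro-$p$ groups are trivial. Subgroups of profinite groups are closed, and homomorphisms and actions are continuous.

Write $P\subseteq I\subseteq\Gal_k$ for the wild inertia and inertia groups. For $\tau\in I$ and $c\in\Omega^\times$, the residue of $\tau(c)/c$ depends only on $v(c)$, and we denote it by $\theta_\tau(v(c))$. By \cite[\S5.3]{EP}, $P$ is a pro-$p$ group and $\theta$ is a $\Gal_k$-equivariant isomorphism
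\begin{equation}\label{tame}
I/P\cong\Hom\big((\Lambda\otimes\Q)/\Lambda,\ \overline{\kappa}^\times\big).
\end{equation}

A \emph{hyperbolic curve} is the complement of an étale divisor of degree $r$ in a smooth proper geometrically connected curve of genus $g$, where $2g-2+r>0$. A \emph{cusp} of a tower of covers is a compatible system of boundary points.

\section{Background on valuative sections}\label{background}

We extend the definition of a valuative section to affine curves by letting $Y^{an}_\Omega$ denote the analytification of the smooth compactification of $Y_\Omega$. In all cases $(Y^{an}_\Omega)^{\Gal_k}$ is compact, so a section is valuative as soon as each of its neighbourhoods has a fixed point. The restriction of a valuative section to a finite extension $L/k$ is valuative, because the $Y_L$ are cofinal among its neighbourhoods.

For the rest of this section $k$ is complete and $X$ is proper. By \cite[\S1.3]{Ber}, the fibre of $X^{an}_\Omega\to X^{an}$ over a point $x$ is the set of cosets of the image of $\Gal_{\mathcal{H}(x)}$ in $\Gal_k$. Thus $x$ lies under a fixed point if and only if $\Gal_{\mathcal{H}(x)}\to\Gal_k$ is surjective.

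\begin{defn}
A character $\psi\colon\pi_1(X)\to\Z/n$ is \emph{split} if the corresponding torsor is trivial at every point of $X$ with values in a complete extension of $k$.
\end{defn}

\begin{lemma}\label{obstruction}
If $s$ is valuative and $\psi$ is split, then $\psi\circ s=0$.
\end{lemma}
\begin{proof}
Put $\phi=\psi\circ s$. The subgroup of $\pi_1(X)$ on which $\psi$ agrees with the pullback of $\phi$ defines a neighbourhood $Y$. Let $y\in Y^{an}$ lie under a fixed point. Then $\phi$ vanishes on $\Gal_{\mathcal{H}(y)}$ because $\psi$ does, and this group surjects onto $\Gal_k$.
\end{proof}

\begin{example}\label{test}
Let $F$ be a complete field, let $q\in F^\times$ with $v(q)>0$, and let $E_q=\mathbb{G}_m/q^{\Z}$ be the Tate curve. The natural map $E_{q^n}\to E_q$ is a $\Z/n$-torsor which is surjective on points with values in any complete extension. It therefore defines a split character $\psi_n$.

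Take a function $f$ on $E_q$ with divisor $(0)+(a+b)-(a)-(b)$, where these four points are rational and distinct. Take $m\in\{2,3\}$ invertible in $F$, and let $X\to E_q$ be the cover $z^m=f$. It has genus $\geq2$ and is totally ramified over $0$. Hence $X$ has a rational point, and each $\psi_n$ pulls back to a split character of $X$ which is surjective on $\pi_1(X_{\overline F})$. We call $X$ a \emph{test curve} over $F$.
\end{example}

Let $F\subseteq k$ be a complete, non-trivially valued subfield, and let $G$ be the image of $\Gal_k$ in $\Gal_F$. For $X$ proper over $F$ we have $\pi_1(X_k)=\pi_1(X)\times_{\Gal_F}\Gal_k$. So any lift $G\to\pi_1(X)$ of the inclusion of $G$ induces a section of $X_k$.

\begin{lemma}\label{projective}
If $G$ is projective and has a non-zero character $\phi\colon G\to\Z/n$, then $k$ does not satisfy \textup{(V)}. In particular, $\mathbb{C}((t))$ does not satisfy \textup{(V)}.
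\end{lemma}
\begin{proof}
Let $X$ be a test curve over $F$. The preimage of $G$ in $\pi_1(X)$ surjects onto $G\times\Z/n$, using $\psi_n$ for the second factor. By projectivity, $(\mathrm{id},\phi)$ lifts to $s\colon G\to\pi_1(X)$. Since $\psi_n\circ s=\phi$, Lemma \ref{obstruction} applies.
\end{proof}

\section{Results on profinite trees}\label{trees}

\begin{defn}
A \emph{profinite graph} $T$ consists of profinite sets $V$ and $E$ with continuous maps $d_0,d_1\colon E\to V$. Given a non-empty set of primes $\pi$, it is a \emph{$\pi$-tree} if
$$
0\to\F_\ell[[E]]\xrightarrow{d_1-d_0}\F_\ell[[V]]\to\F_\ell\to0
$$
is exact for all $\ell\in\pi$. In this section, actions commute with $d_0$ and $d_1$.
\end{defn}

A $\pi$-tree has no loops or multiple edges. It is also \emph{connected}: a continuous map from $V$ to a profinite set which agrees at the two ends of every edge is constant. For a group $H$ acting on $T$, let $\widetilde H$ be the subgroup generated by the vertex stabilisers.

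\begin{thm}[Zalesskii--Mel'nikov {\cite[\S2]{ZM}}; see also {\cite[\S4.1]{Rib}}]\label{ZM}
Let a pro-$\pi$ group $H$ act on a $\pi$-tree $T$.
\begin{enumerate}
\item The graph $T/\widetilde H$ is a $\pi$-tree, and $H/\widetilde H$ is projective.
\item The fixed locus $T^H$ is empty or a $\pi$-tree.
\item If $H$ is finite, then $T^H\neq\emptyset$.
\end{enumerate}
\end{thm}

We also have $T=\varprojlim T/U$, where $U$ runs over the open normal subgroups of $H$. By compactness, a subgroup which fixes a vertex of every $T/U$ fixes a vertex of $T$. The next lemma is a standard consequence.

\begin{lemma}\label{character}
Let a pro-$\pi$ group $H$ act on a $\pi$-tree without fixing a vertex. Then there are an open subgroup $H'$, a prime $\ell$ and a non-zero homomorphism $H'\to\Z_\ell$ which kills every element of $H'$ that fixes a vertex.
\end{lemma}
\begin{proof}
Choose $U$ such that $H$ fixes no vertex of $T/U$. By Theorem \ref{ZM}(1) and (3), the projective group $U/\widetilde U$ is non-trivial. It has an open subgroup mapping onto some $\Z/\ell$. That subgroup is again projective, so the map lifts to $\Z_\ell$.
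\end{proof}

\begin{lemma}\label{star}
Let $T$ be a $\pi$-tree.
\begin{enumerate}
\item If $T$ has more than one vertex, then every vertex lies on an edge.
\item Let $Z\subseteq V$ be closed. Suppose that no edge has both ends in $Z$, and that every vertex outside $Z$ lies on at most one edge. Then either $Z$ is a single vertex, or $Z$ is empty and $T$ is a single vertex or a single edge with its two ends.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex outside the closed set $d_0E\cup d_1E$ has a clopen neighbourhood which misses that set and some other vertex. Its indicator function contradicts connectedness. This proves (1).

For (2), recall that a continuous $\F_2$-valued function on a closed subset of a profinite set extends to the whole set. Let $f_0\colon Z\to\F_2$ be continuous. The closed sets $d_0^{-1}Z$ and $d_1^{-1}Z$ are disjoint, so there is a continuous $f_1\colon E\to\F_2$ equal to $f_0\circ d_i$ on $d_i^{-1}Z$. For any such $f_1$, the rules $f|_Z=f_0$ and $f(d_ie)=f_1(e)$ give a well defined function on $Z\cup d_0E\cup d_1E$. It is continuous, since this set is a quotient of the compact space $Z\sqcup E\sqcup E$. Extend $f$ to $V$. By connectedness it is constant.

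As $f_0$ was arbitrary, $|Z|\leq1$. If $Z$ is empty then $f_1$ is arbitrary, so $|E|\leq1$, and we conclude by (1).
\end{proof}

\begin{lemma}\label{solvable}
Let $H=A\rtimes B$, where $A$ is an abelian pro-$\ell$ group and $B\cong\Z_\ell$ acts on $A$ through a character $\chi\colon B\to\Z_\ell^\times$. Suppose that $H$ acts on an $\ell$-tree $T$ and that $A$ fixes no vertex. Then $\chi$ has finite order, and some element of $A\times\ker\chi$ outside $A$ fixes two distinct edges with a common vertex.
\end{lemma}
\begin{proof}
For every sufficiently small open normal subgroup $U\subseteq H$, the group $A$ fixes no vertex of $T/U$, and so none of $T/\widetilde U$. By Theorem \ref{ZM}(1) and (3), $A\cap U$ has non-trivial image in $U/\widetilde U$. The latter is a solvable free pro-$\ell$ group, so it is isomorphic to $\Z_\ell$. As this is abelian and torsion free, $\chi$ is trivial on $B\cap U$.

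Replace $B$ by $\ker\chi$, so that $H$ is abelian, and consider small $U$ as before. The torsion subgroup of $H/\widetilde U$ is finite. Let $J_U\subseteq H$ be its preimage, so that $H/J_U\cong\Z_\ell$. If $U'\subseteq U$ then $J_{U'}\subseteq J_U$, and equality holds because a surjection $\Z_\ell\to\Z_\ell$ is injective. Call this common subgroup $J$. It acts on each $T/\widetilde U$ through a finite group. So it fixes a vertex of each $T/U$, and hence of $T$.

The $\ell$-tree $T^J$ is stable under $A$, so it is neither a single vertex nor a single edge. By Lemma \ref{star}(2) with $Z=\emptyset$, it contains two edges with a common vertex. Finally $AJ$ is open in $H$, so $J\not\subseteq A$.
\end{proof}

\section{The tree of a hyperbolic curve}\label{curvetree}

Let $X$ be a hyperbolic curve over $k$. Let $\Delta$ be the maximal prime-to-$p$ quotient of $\pi_1(X_{\kbar})$, and let $\Pi$ be the resulting extension of $\Gal_k$ by $\Delta$. Each open normal subgroup $N\subseteq\Delta$ gives a cover of $X_\Omega$. Let $\Gamma_N$ be the dual graph of its stable marked reduction. The graph $\Gamma:=\Gamma_\Delta$ embeds equivariantly in $X^{an}_\Omega$ as a skeleton. Orient $\Gamma$, pull the orientation back to each $\Gamma_N$, and put
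$$
T:=\varprojlim_N\Gamma_N.
$$
For a vertex $x$ of $T$, let $C_x$ be the component of the stable reduction of $X_\Omega$ below $x$, with nodes and marked points removed. This is a hyperbolic curve over $\overline\kappa$. Let $\widetilde C_x\to C_x$ be the tower of components picked out by $x$.

We use the following standard description of prime-to-$p$ covers. See \cite{Sai} for the discretely valued case, and \cite[\S7]{ABBR} and \cite{Hel} in general.
\begin{enumerate}
\item[(S1)] The group $\Delta$ acts on $T$ with quotient $\Gamma$, and $T$ is an $\ell$-tree for every $\ell\neq p$. The second assertion holds because coverings of the graphs $\Gamma_N$ come from étale covers.
\item[(S2)] The tower $\widetilde C_x$ is the universal prime-to-$p$ cover of $C_x$, and its group is the stabiliser $\Delta_x$. Its cusps above nodes are the edges of $T$ at $x$. Its other cusps, as $x$ varies, correspond by reduction to the cusps of the universal prime-to-$p$ cover of $X_\Omega$.
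\item[(S3)] If a node of the stable model of $X_\Omega$ has formal equation $zz'=q$, then along any edge of $T$ above it the tower is obtained by adjoining $z^{1/n}$ and $z'^{1/n}$ for all $n$ prime to $p$. We call $v(q)>0$ the \emph{length} of such an edge.
\end{enumerate}
The group $\Pi$ acts on all of these data, but may reverse the orientation of edges. The stable model and its components are defined over a finite extension of $k$. So the subgroup $G'\subseteq\Gal_k$ acting trivially on the oriented graph $\Gamma$ is open, and its preimage in $\Pi$ preserves the orientation of $T$. Likewise, the subgroup $I'\subseteq I$ acting trivially on the stable reduction is open in $I$ and normal in $\Gal_k$.

\begin{lemma}\label{malnormal}
A non-trivial deck transformation of the universal prime-to-$p$ cover of a hyperbolic curve over $\overline\kappa$ fixes at most one cusp.
\end{lemma}
\begin{proof}
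Given two distinct cusps, pass to a finite cover in which they have distinct images and which has a third cusp. The two inertia groups of this cover are independent in its abelianised fundamental group. So the original inertia groups have finite intersection, and they are torsion free.
\end{proof}

Let $\tau\in I'$ and let $x$ be a vertex. By (S1) and (S2), exactly one lift of $\tau$ to $\Pi$ fixes $x$ and acts trivially on $\widetilde C_x$. Call it $\tau_x$. By uniqueness, $\tau\mapsto\tau_x$ is a homomorphism, and for $g\in\Pi$ with image $\overline g\in\Gal_k$ we have
\begin{equation}\label{conj}
g\tau_xg^{-1}=(\overline g\tau\overline g^{-1})_{gx}.
\end{equation}
In particular $x\mapsto\tau_x$ is continuous, since $\Delta$ has finitely many orbits of vertices.

\begin{lemma}\label{twist}
Let $\tau\in I'$.
\begin{enumerate}
\item A lift of $\tau$ which fixes two distinct edges at $x$ is equal to $\tau_x$.
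\item If $x$ and $y$ are joined by an edge of length $\gamma$, then $\tau_x=\tau_y$ if and only if $\theta_\tau(\gamma/n)=1$ for all $n$ prime to $p$.
\item If $s$ is a section of $\Pi\to\Gal_k$ and $\tau\in P':=P\cap I'$, then $s(\tau)=\tau_x$ for all $x$. In particular, $s(P')$ acts trivially on $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the lift differs from $\tau_x$ by an element of $\Delta_x$ fixing two cusps, and Lemma \ref{malnormal} applies.

For (2), let $g$ be a lift of $\tau$ fixing the edge. Let $a_n,b_n\in\overline\kappa^\times$ be the values at the node of the units $g(z^{1/n})/z^{1/n}$ and $g(z'^{1/n})/z'^{1/n}$. These are the eigenvalues of $g$ on the cotangent lines of the two branches, which we take to belong to $x$ and $y$ respectively. Tame inertia acts faithfully on the system of cotangent lines. Hence $g=\tau_x$ if and only if all $a_n=1$, and $g=\tau_y$ if and only if all $b_n=1$. Since $z^{1/n}z'^{1/n}$ is an $n$-th root of $q$, we have $a_nb_n=\theta_\tau(\gamma/n)$. Now take $g=\tau_x$.

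For (3), part (2) and connectedness show that $\tau_x$ is independent of $x$ when $\tau\in P'$. By \eqref{conj} it centralises $\Delta$. Therefore $\tau\mapsto s(\tau)\tau_x^{-1}$ is a homomorphism from the pro-$p$ group $P'$ to $\Delta$, and so is trivial.
\end{proof}

\section{A rigidity theorem for cusps}\label{cuspsection}

In this section we show that a section can fix two cusps only over a very large field.

\begin{thm}\label{cusps}
Let $\kappa$ be any field of characteristic zero. Suppose that a section of a hyperbolic curve over $\kappa$ fixes two distinct cusps of the universal cover. Then for each $\alpha\in\Qbar^\times$ there is a finite extension of $\kappa$ which contains an $n$-th root of $\alpha$ for every $n$.
\end{thm}
\begin{proof}
By Lemma \ref{malnormal}, fixing a cusp is the same as normalising its inertia group.

\emph{Step 1: moving one cusp towards the other.} Pass to a neighbourhood whose compactification $D$ has genus $\geq2$, and in which the two cusps have distinct images $a,b\in D(\kappa)$. Filling in the other cusps, we obtain a section $s$ of $D\setminus\{a,b\}$ fixing a cusp above $a$ and a cusp above $b$.

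Put $V=D\setminus\{a\}$, and let $t$ be the image of $s$ in $\pi_1(V)$. Then $t$ is a section attached to $b\in V(\kappa)$. It also lies in a decomposition group at $a$, which is a copy of $\Gal_{\kappa((z))}$ for a local parameter $z$. Thus the image of $t$ is $\Gal_K$ for an algebraic extension $K/\kappa((z))$ with $\Gal_K\cong\Gal_\kappa$. The field $K$ is henselian with residue field $\kappa$. By construction, the tautological point $\xi\in V(K)$ induces the same homomorphism $t$ as $b$ does.

Let $V_2$ be the complement of the diagonal in $V\times V$. The first projection $V_2\to V$ is a family of hyperbolic curves, and its homotopy sequence is short exact \cite[\S2]{Hos14}. So for each extension $L/\kappa$ and each $y\in V(L)$ we have
$$
\pi_1(V_L\setminus\{y\})=\pi_1(V_2)\times_{\pi_1(V)}\Gal_L.
$$
Here the inertia groups at $a$ and at $y$ correspond to the inertia groups in $\pi_1(V_2)$ along $V\times\{a\}$ and along the diagonal. Applying this to $b$ and to $\xi$, we see that $D_K\setminus\{a,\xi\}$ has a section fixing a cusp above $a$ and a cusp above $\xi$.

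\emph{Step 2: reduction to three points on a line.} The stable reduction of $D_K\setminus\{a,\xi\}$ is the union of $D$ and $\mathbb{P}^1_\kappa$. The line carries three rational special points, namely the node and the reductions of $a$ and $\xi$. Let $T$ be the tree of this curve. By (S2), the fixed cusps above $a$ and $\xi$ reduce to cusps of $\widetilde C_x$ and $\widetilde C_y$, for fixed vertices $x$ and $y$ above the line.

If $x=y$, then $\Gal_K$ fixes cusps of $\widetilde C_x$ above two different special points. If $x\neq y$, then $x$ lies on a fixed edge, by Theorem \ref{ZM}(2) and Lemma \ref{star}(1). This edge is a cusp of $\widetilde C_x$ above the node, so the same conclusion holds. After a change of coordinate, we have a section $s'$ of $\mathbb{P}^1_\kappa\setminus\{0,1,\infty\}$ which fixes cusps $\widetilde0$ above $0$ and $\widetilde\infty$ above $\infty$.

\emph{Step 3: Belyi polynomials.} Belyi's construction \cite{Bel} uses only polynomials. It gives a non-constant $h\in\Q[w]$ such that $h(0),h(1),h(\alpha)$ and all finite critical values of $h$ lie in $\{0,1\}$. Then $f=4h(1-h)$ vanishes at $0,1,\alpha$ and defines a finite étale cover
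$$
W:=\mathbb{A}^1\setminus f^{-1}\{0,1\}\to\mathbb{P}^1\setminus\{0,1,\infty\}.
$$
Map the universal cover to $W$ in such a way that $\widetilde0$ goes to $w=0$. Since $f$ is a polynomial, $\widetilde\infty$ necessarily goes to $w=\infty$.

The function $u=(w-\alpha)/(w-1)$ is a unit on $W_{\overline\kappa}$, with $u(\widetilde0)=\alpha$ and $u(\widetilde\infty)=1$. It is fixed by $s'(\Gal_{\kappa'})$ for some finite extension $\kappa'/\kappa$. On the universal cover, $u$ has a unique $n$-th root $u_n$ with $u_n(\widetilde\infty)=1$. As $s'$ fixes $\widetilde\infty$, the group $s'(\Gal_{\kappa'})$ fixes $u_n$. As $s'$ fixes $\widetilde0$, the value $u_n(\widetilde0)$ lies in $\kappa'$. It is an $n$-th root of $\alpha$.
\end{proof}

\begin{cor}\label{twoedges}
Suppose that $p=0$, and let $s$ be a section of a hyperbolic curve over $k$ with tree $T$. Let $B\subseteq\Gal_k$ be a copy of $\Z_\ell$ which acts faithfully on $\Qbar$ and trivially on $\mu_{\ell^\infty}$. Then $s(B)$ does not fix two distinct edges of $T$ with a common vertex.
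\end{cor}
\begin{proof}
Suppose it does, and let $x$ be the common vertex. The semilinear action of $B$ descends $C_x$ to a curve over $\lambda:=\overline\kappa^B$, a field with absolute Galois group $B$. The action of $s(B)$ on $\widetilde C_x$ is a section of this curve fixing two cusps.

The field $\lambda\cap\Qbar$ also has absolute Galois group $B$, and it contains $\mu_{\ell^\infty}$. By Kummer theory it has an element $\alpha$ whose Kummer character $B\to\Z_\ell(1)$ is non-zero. This character is non-zero on every open subgroup, contradicting Theorem \ref{cusps}.
\end{proof}

\section{Fixed point theorems}\label{fixed}
\subsection{Curves}

\begin{thm}\label{positive}
Let $k$ be henselian, and suppose that $\bigcap_n\ell^n\Lambda=0$ for some $\ell\in\Sigma(\kappa)$. Then every section of every hyperbolic curve over $k$, proper or affine, is valuative.
\end{thm}
\begin{proof}
Passing to the perfect closure changes neither the hypothesis nor the conclusion, so assume that $k$ is perfect. Neighbourhoods are then hyperbolic curves with sections. It therefore suffices to show that if $X$ has a section $s$, then $\Gal_k$ fixes a point of the skeleton $\Gamma$.

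By Lemma \ref{twist}(3), the group $\Gal_k/P'$ acts on $T$ through $s$. Let $A$ be the pro-$\ell$ part of the abelian group $I'/P'$. It is normal in $\Gal_k/P'$, which acts on it through $\chi_\ell$ by \eqref{tame}.

We first show that $A$ fixes a vertex. Since $\ell\in\Sigma(\kappa)$, there is a subgroup $B\cong\Z_\ell$ of $G'/P'$ which injects into $\Gal_{\kappa_0}$. Suppose that $A$ fixes no vertex, and apply Lemma \ref{solvable} to $A\rtimes B$. If $p>0$, then the image of $B$ is open in the pro-$\ell$ part of $\Gal_{\F_p}$. So $\chi_\ell|_B$ has infinite order, which is a contradiction. If $p=0$, the element given by the lemma generates a copy of $\Z_\ell$ acting faithfully on $\Qbar$ and trivially on $\mu_{\ell^\infty}$. This contradicts Corollary \ref{twoedges}.

Thus $T^A$ is an $\ell$-tree. Let $Z$ be the closed set of vertices $x$ such that $s(\tau)=\tau_x$ for every $\tau\in I'$ whose class lies in $A$. It is contained in $T^A$. By Lemma \ref{twist}(1), a vertex outside $Z$ lies on at most one edge of $T^A$.

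Suppose that an edge of length $\gamma$ has both ends in $Z$. By Lemma \ref{twist}(2), $A$ annihilates every $\gamma/\ell^n$ under the pairing \eqref{tame}. Since $A$ is open in the pro-$\ell$ part of $I/P$, its annihilator in the $\ell$-primary part of $(\Lambda\otimes\Q)/\Lambda$ is finite. So there is an integer $m>0$ with $m\gamma/\ell^n\in\Lambda$ for all $n$, contrary to the hypothesis.

Lemma \ref{star}(2) now shows that $Z$ is a single vertex, or else $T^A$ is a single vertex or edge. Both $T^A$ and $Z$ are stable under $\Gal_k$, by normality of $A$ and \eqref{conj}. Hence $\Gal_k$ fixes a vertex of $\Gamma$ or the midpoint of an edge.
\end{proof}

\subsection{Iterated fibrations in proper hyperbolic curves}
The fields which appear when we pass to a fibre may have divisible elements in their value groups, so Theorem \ref{positive} cannot simply be iterated. Instead we use inertia groups at the primes of $\kappa_0$.

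\begin{proof}[Proof of Theorem \ref{main4}]
We use induction on $n$, the case $n=0$ being trivial. By \cite[\S2]{Hos14}, neighbourhoods of a section admit fibrations of the same kind and length, and the homotopy sequence of $X\to S:=X_{n-1}$ is short exact. So it is enough to show that if $X$ has a section $s$, then $X^{an}_\Omega$ has a fixed point.

The induced section $s_S$ of $S$ is valuative. Choose compatible fixed points on its neighbourhoods $S'$, with images $y_{S'}\in S'^{an}$, and let $K$ be the completion of $\bigcup\mathcal{H}(y_{S'})$. Then $r\colon\Gal_K\to\Gal_k$ is surjective. The resulting point $y\in S(K)$ lifts compatibly to every $S'$, so it induces the homomorphism $s_S\circ r$. Let $Y/K$ be the fibre over $y$. As $\pi_1(Y)=\pi_1(X)\times_{\pi_1(S)}\Gal_K$, we get a section $s'=(s\circ r,\mathrm{id})$ of $Y$, and $s'(\ker r)$ centralises $\Delta=\pi_1(Y_{\overline K})$.

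Let $T$ be the tree of $Y$. For each edge $e$, Lemmas \ref{malnormal} and \ref{star}(2) show that $e$ is the only edge of $T^{\Delta_e}$. So $s'(\ker r)$ preserves every edge. Unless $T$ is a point, each vertex lies on at least two edges, so $s'(\ker r)$ acts trivially. Therefore $\Gal_k$ acts on $T$, and on its barycentric subdivision, where no edges are reversed.

Suppose that $\Gal_k$ fixes a vertex of the subdivision. Then some $z\in Y^{an}$ has $\Gal_{\mathcal{H}(z)}$ surjecting onto $\Gal_K$, and hence onto $\Gal_k$. The image of $z$ in $X^{an}$ lies under a fixed point, and we are done.

Otherwise, Lemma \ref{character} gives a finite extension $L/k$ and a non-zero $\phi\colon\Gal_L\to\Z_\ell$ which kills all elements fixing a vertex. We may assume that $\Gal_L$ preserves the orientation of $T$. Let $\lambda$ be the residue field of $L$, let $\lambda_0$ be the number field $\lambda\cap\Qbar$, and let $M$ be a smooth proper $\lambda_0$-variety with function field $\lambda$. Finitely generated fields have non-trivial $\chi_\ell$, and conjugation acts on the pro-$\ell$ part of inertia through $\chi_\ell$. Hence $\phi$ kills the inertia group of $L$, and then the inertia groups of all prime divisors of $M$. By purity it factors through $\pi_1(M)$. For weight reasons $H^1(M_{\Qbar},\Z_\ell)^{\Gal_{\lambda_0}}=0$, so $\phi$ factors through $\Gal_{\lambda_0}$.

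For almost all primes $\mathfrak p\nmid\ell$ of $\lambda_0$, the variety $M$ has a point over the completion $\lambda_{0,\mathfrak p}$, by Lang--Weil and Hensel's lemma. By Baire's theorem it has such a point above its generic point, so $\lambda$ embeds in $\lambda_{0,\mathfrak p}$ over $\lambda_0$. Moreover $\Gal_L\to\Gal_\lambda$ splits, because a maximal algebraic extension of $L$ with residue field $\lambda$ has divisible value group. So a decomposition group $D_{\mathfrak p}\subseteq\Gal_{\lambda_0}$ lifts to $\Gal_L$.

A Sylow pro-$\ell$ subgroup of this lift has the form $A\rtimes B$. Here $A\cong\Z_\ell$ lies in the inertia group at $\mathfrak p$, and $B\cong\Z_\ell$ acts on it through a character of infinite order. By Lemma \ref{solvable}, $T^A\neq\emptyset$. The group $A$ acts faithfully on $\Qbar$ and trivially on $\mu_{\ell^\infty}$. By Corollary \ref{twoedges}, applied to a lift of $A$ to $\Gal_K$, no vertex lies on two edges of $T^A$. So $T^A$ is a single vertex or edge, and $A\rtimes B$ fixes a vertex.

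It follows that $\phi(D_{\mathfrak p})=0$ for almost all $\mathfrak p$. By Chebotarev's theorem $\phi=0$, a contradiction.
\end{proof}

\begin{rem}\label{nocriterion}
By Theorem \ref{main4}, the Hahn series field $\Q((t^{\Q}))$ satisfies (V). Now let $\kappa$ be a pseudo algebraically closed regular extension of $\Q$ (see \cite[Chapters 11 and 13]{FJ}). The absolute Galois group of $\kappa((t^{\Q}))$ is $\Gal_\kappa$, which is projective and maps onto $\Z/2$. So this field fails (V), by Lemma \ref{projective} with $F=k$. The two fields have the same $\kappa_0$ and the same $\Lambda$.
\end{rem}

\section{Sections without fixed points}\label{nofixed}
\subsection{Infinite extensions of $\Q_p$}
In this subsection, $k_0$ is an algebraic extension of $\Q_p$ whose degree is divisible by $\ell^\infty$ for every $\ell\neq p$, but not by $p^\infty$. Put $G=\Gal_{k_0}$ and $\mu=\mu_{p^\infty}$. Then $\mathrm{cd}_\ell\,G\leq1$ for $\ell\neq p$, while $\mathrm{cd}_p\,G=2$, so Lemma \ref{projective} does not apply. We refer to \cite[Chapter II]{Ser} for these facts, and for local duality and the local Euler characteristic formula.

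\begin{defn}
A proper hyperbolic curve $Y/k_0$ is \emph{unobstructed} if $H^2(G,\mu)\to H^2(\pi_1(Y),\mu)$ is injective. Let $R_Y$ be the kernel of the map from $\pi_1(Y_{\overline{k_0}})$ to its maximal pro-$p$ quotient. A \emph{pro-$p$ section} of $Y$ is a section of $\pi_1(Y)/R_Y\to G$.
\end{defn}

\begin{propn}\label{prop}
Let $Y$ be unobstructed and let $\psi\colon\pi_1(Y)\to\Z/p$ be a character. Then $Y$ has a pro-$p$ section $s$ such that $\psi\circ s$ and $\psi$ have the same image.
\end{propn}
\begin{proof}
\emph{Step 1: the lifting problem.} Choose a finite extension $F\subseteq k_0$ of $\Q_p$ such that $[k_0:F]$ is prime to $p$ and $(Y,\psi)$ has a model $(Y_F,\psi)$ over $F$. Below, $L$ denotes a finite extension of $F$ inside $k_0$. The maps $[L:F]^{-1}\inv_L\colon H^2(\Gal_L,\mu)\to\Q_p/\Z_p$ are isomorphisms compatible with restriction. We denote them, and their limit on $H^2(G,\mu)$, by $\inv$. As $Y$ is unobstructed and $\Q_p/\Z_p$ is divisible, $\inv$ extends to a homomorphism
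$$
\nu\colon H^2(\pi_1(Y),\mu)\to\Q_p/\Z_p.
$$

Let $D=\pi_1(Y_{\overline{k_0}})/R_Y$. This is a finitely generated pro-$p$ group with trivial centre. Let $Q$ be the image of $\pi_1(Y_F)$ in $\mathrm{Aut}(D)\times\Z_p^\times\times\Z/p$ under conjugation, $\chi_p$ and $\psi$. The group $Q$ is virtually pro-$p$. The image of $\pi_1(Y)$ has index prime to $p$ and is therefore open. After enlarging $F$, we may assume that it is all of $Q$.

The group $D$ embeds in $Q$, and $\pi_1(Y)/R_Y=Q\times_{Q/D}G$. It therefore suffices to lift the natural map $G\to Q/D$ to a surjection $G\to Q$.

Choose subgroups $D=D_0\supset D_1\supset\cdots$, normal in $Q$ and with trivial intersection, such that each $D_i/D_{i+1}$ is a finite simple $\F_p[Q]$-module. Put $Q_i=Q/D_i$, and write $\nu$ also for the induced map on $H^2(Q_i,\mu)$. We construct an increasing sequence of fields $L_i$ and compatible homomorphisms $\rho_i\colon\Gal_{L_i}\to Q_i$ such that
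\begin{equation}\label{induction}
\rho_i(G)=Q_i,\qquad \inv(\rho_i^*c)=\nu(c)\quad\text{for all }c\in H^2(Q_i,\mu).
\end{equation}
Their limit on $G$ will be the required surjection. The natural map $\rho_0\colon\Gal_F\to Q_0$ satisfies \eqref{induction}.

\emph{Step 2: a lift exists.} Suppose $\rho_i$ is given. Put $M=D_i/D_{i+1}$ and $M^\vee=\Hom(M,\mu)$, and let $o\in H^2(Q_i,M)$ be the class of $Q_{i+1}$. A $\Gal_{L_i}$-equivariant map $\varphi\colon M\to\mu$ is $Q_i$-equivariant, and $\varphi_*o$ dies on $Q_{i+1}$. Hence
$$
\inv(\varphi_*\rho_i^*o)=\nu(\varphi_*o)=0.
$$
By local duality $\rho_i^*o=0$, so $\rho_i$ lifts to some $\rho\colon\Gal_{L_i}\to Q_{i+1}$.

For $L\supseteq L_i$, each cocycle $\xi\colon\Gal_L\to M$ gives another lift $\rho_\xi(g)=\xi(g)\rho(g)$. For $c\in H^2(Q_{i+1},\mu)$ put
$$
f_c(\xi):=\inv(\rho_\xi^*c)-\nu(c).
$$
This depends only on the class of $\xi$ in the finite group $H_L:=H^1(\Gal_L,M)$. It is additive in $c$, and by \eqref{induction} it vanishes when $c$ is inflated from $Q_i$. Let $W$ be the cokernel of this inflation map. By the Hochschild--Serre spectral sequence, $|W|\leq|H^2(M,\mu)|\cdot|H^1(Q_i,M^\vee)|$. This is finite, since the last group embeds in $H^1(\Gal_{L_i},M^\vee)$. We seek $\xi$ with $f_c(\xi)=0$ for all $c\in W$.

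\emph{Step 3: an exponential sum.} Write $e(x)=\exp(2\pi\sqrt{-1}x)$ for $x\in\Q_p/\Z_p\subseteq\Q/\Z$. We claim that if $c\neq0$ in $W$, then
\begin{equation}\label{gauss}
\Big|\sum_{\xi\in H_L}e(f_c(\xi))\Big|\leq|H_L|^{1/2}.
\end{equation}
Represent $c$ by an extension $\widehat Q$ of $Q_{i+1}$ by $\mu$. The preimage of $M$ is a central extension
$$
1\to\mu\to\widehat M\to M\to1,
$$
on which $Q_{i+1}$ acts by conjugation, and $\Gal_L$ acts through $\rho$. Let $\delta\colon H_L\to H^2(\Gal_L,\mu)$ be its connecting map, and let $\omega\colon M\times M\to\mu$ be its commutator pairing. Choose set-theoretic lifts $\widehat\rho$ and $\widehat\xi$ to $\widehat Q$. The $2$-cocycle of the lift $\widehat\xi\widehat\rho$ is that of $\widehat\rho$ multiplied by $\widehat\xi(g)\cdot{}^g\widehat\xi(h)\cdot\widehat\xi(gh)^{-1}$. Hence
$$
f_c(\xi)=f_c(0)+\inv\delta(\xi).
$$

Suppose first that $\omega\neq0$. Then $\omega$ is perfect because $M$ is simple, so $\inv(\xi\cup_\omega\xi')$ is a perfect pairing on $H_L$. By Zarhin's formula \cite[Proposition 2.9]{PR},
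$$
\delta(\xi+\xi')-\delta(\xi)-\delta(\xi')=\pm\,\xi\cup_\omega\xi'.
$$
The square of the left hand side of \eqref{gauss} is therefore
$$
\sum_{\xi'}e(\inv\delta(\xi'))\sum_\xi e\big(\pm\inv(\xi\cup_\omega\xi')\big)=|H_L|.
$$

Now suppose that $\omega=0$. Then $\widehat M$ is an extension of $Q_i$-modules. It splits as an extension of groups, since $\mu$ is divisible. So it has a class $\eta\in H^1(Q_i,M^\vee)$, and $\delta$ is, up to sign, the cup product with $\rho_i^*\eta$. If $\eta$ were zero, then $M$ would lift to a normal subgroup of $\widehat Q$, and $c$ would be inflated. Thus $\eta\neq0$, and $\rho_i^*\eta\neq0$ on $\Gal_L$ by surjectivity. By local duality $\inv\circ\,\delta$ is a non-zero homomorphism, so the sum in \eqref{gauss} vanishes. This proves the claim.

\emph{Step 4: conclusion.} The Euler characteristic formula gives $|H_L|\geq|M|^{[L:\Q_p]}$, and the degrees $[L:\Q_p]$ are unbounded. The proportion of $\xi\in H_L$ at which every $f_c$ vanishes is
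$$
\frac1{|W|}\sum_{c\in W}\frac1{|H_L|}\sum_{\xi\in H_L}e(f_c(\xi)).
$$
By \eqref{gauss}, this tends to $1/|W|$ as $L$ grows.

If $\rho_\xi$ is not surjective, then its image is a complement to the simple module $M$. So $\rho_\xi$ is the composite of $\rho_i$ with a splitting of $Q_{i+1}\to Q_i$. This happens for at most $|H^1(Q_i,M)|$ classes $\xi$, a finite number independent of $L$. For large $L$ we may thus choose $\xi$ such that $\rho_\xi$ is surjective and every $f_c(\xi)$ vanishes. The index of $\rho_\xi(G)$ in $Q_{i+1}$ divides both $|M|$ and $[k_0:L]$, so it is $1$. Take $L_{i+1}=L$ and $\rho_{i+1}=\rho_\xi$.
\end{proof}

To pass to the full fundamental group, we alternate between covers of degree prime to $p$ and covers of $p$-power degree.

\begin{thm}\label{tower}
Let $X/k_0$ be unobstructed, and let $\psi\colon\pi_1(X)\to\Z/p$ be non-zero. Then $X$ has a section $s$ with $\psi\circ s\neq0$.
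\end{thm}
\begin{proof}
Let $Y$ be unobstructed. A geometrically connected finite étale cover $Y'\to Y$ is unobstructed in each of the following cases.
\begin{enumerate}
\item[(a)] Its degree is prime to $p$. This follows by corestriction.
\item[(b)] It is a neighbourhood of a pro-$p$ section. Indeed, $H^2(G,\mu)$ injects into $H^2(\pi_1(Y')/R_Y,\mu)$ because of the section. This group injects into $H^2(\pi_1(Y'),\mu)$ because $H^1(R_Y,\mu)=0$.
\end{enumerate}
We also note that an extension of $G$ by a finite group of order prime to $p$ splits. To see this, take a minimal subgroup surjecting onto $G$. The kernel of this surjection lies in the Frattini subgroup, so is nilpotent. If it were non-trivial, it would have a non-trivial characteristic quotient which is an elementary abelian $\ell$-group. Then $\mathrm{cd}_\ell\,G\leq1$ would contradict minimality.

Let $N$ be open in $\pi_1(Y_{\overline{k_0}})$ and normal in $\pi_1(Y)$. We claim that $Y$ has an unobstructed cover with geometric fundamental group $N$. Let $S$ be a Sylow $p$-subgroup of $\pi_1(Y_{\overline{k_0}})/N$. By the Frattini argument, its normaliser in $\pi_1(Y)/N$ surjects onto $G$. The quotient of this normaliser by $S$ is an extension of $G$ by a finite group of order prime to $p$. A splitting gives a cover $Y'\to Y$ of type (a) with $\pi_1(Y'_{\overline{k_0}})/N=S$. In particular $R_{Y'}\subseteq N$. By Proposition \ref{prop}, $Y'$ has a pro-$p$ section $s'$. The subgroup $(N/R_{Y'})\cdot s'(G)$ defines a cover of type (b), which proves the claim.

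Now use Proposition \ref{prop} to choose a pro-$p$ section $s_0$ of $X$ with $\phi:=\psi\circ s_0\neq0$. Let $Y_0$ be the neighbourhood of $s_0$ on which $\psi$ agrees with the pullback of $\phi$. It is unobstructed by (b). Geometric fundamental groups are finitely generated, so the claim gives a tower $\dots\to Y_1\to Y_0$ of geometrically connected covers whose geometric fundamental groups have trivial intersection. Then $\bigcap_j\pi_1(Y_j)$ maps isomorphically onto $G$. It is the image of a section $s$ with $\psi\circ s=\phi$.
\end{proof}

\subsection{The classification in genus at least two}

\begin{cor}\label{negative}
Let $k$ be complete, let $F\subseteq k$ be a local field of residue characteristic $p$, and let $k_0$ be the separable closure of $F$ in $k$. Suppose that $k_0$ is not separably closed, and that $\ell^\infty\mid[k_0:F]$ for all $\ell\neq p$. Then $k$ does not satisfy \textup{(V)}.
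\end{cor}
\begin{proof}
The image of $\Gal_k$ in $\Gal_F$ is $G=\Gal_{k_0}$, a non-trivial prosolvable group. If $F$ has characteristic $p$, or if $p^\infty\mid[k_0:F]$, then $\mathrm{cd}\,G\leq1$. So $G$ is projective and Lemma \ref{projective} applies. Otherwise, take a test curve over $F$. Its base change to $k_0$ is unobstructed because it has a rational point. Apply Theorem \ref{tower} to $\psi_p$, and then Lemma \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\ell\neq p$ and $\ell^\infty\nmid[k_0:F]$, then $\ell\in\Sigma(\kappa)$, and after scaling we have $\Lambda\subseteq\Z_{(\ell)}$. So Theorem \ref{positive} applies. The converse is Corollary \ref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $p>0$, then for $\ell\neq p$ the conditions $\ell\in\Sigma(\kappa)$, $\ell^\infty\nmid[\kappa_0:\F_p]$ and $|\chi_\ell(\Gal_k)|=\infty$ are equivalent. If $p=0$, then $\Gal_{\kappa_0(\sqrt{-1})}$ is torsion free by the Artin--Schreier theorem, so $\Sigma(\kappa)$ is empty exactly when $\kappa_0(\sqrt{-1})=\Qbar$. This gives the explicit forms of the criterion. By Theorem \ref{positive}, it remains to show that (V) fails when $\Sigma(\kappa)=\emptyset$.

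Suppose that $p>0$. Then $k$ contains $F=\Q_p$ or $F=\F_p((t))$. The separable closure $k_0$ of $F$ in $k$ has residue field $\kappa_0$, by Hensel's lemma. It is not separably closed, by the hypothesis on $\Lambda$. So Corollary \ref{negative} applies.

Suppose that $p=0$. Then $k$ contains $F=\Q((t))$. Let $G$ be the image of $\Gal_k$ in $\Gal_F=\widehat\Z(1)\rtimes\Gal_{\Q}$. By \eqref{tame} and the hypothesis on $\Lambda$, the group $G\cap\widehat\Z(1)$ has non-trivial pro-$\ell$ part for every $\ell$, so it is isomorphic to $\widehat\Z$. If $\kappa_0=\Qbar$, then $G\cong\widehat\Z$ and Lemma \ref{projective} applies.

Otherwise $\kappa_0$ is real closed and $G\cong\widehat\Z\rtimes\{\pm1\}$. This is the free profinite product of two groups of order two, whose generators $a$ and $b$ both move $\sqrt{-1}$. Construct $X$ as in Example \ref{test}, starting from the quadratic twist of $E_t$ by $F(\sqrt{-1})$. Let $s_0$ be the section of a rational point. Over $F(\sqrt{-1})$ we have the split character $\psi_3$, and conjugation by $s_0(a)$ negates it on $\pi_1(X_{\overline F})$. Choose $\delta\in\pi_1(X_{\overline F})$ with $\psi_3(\delta)\neq0$, and define $s\colon G\to\pi_1(X)$ by
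$$
s(a)=s_0(a),\qquad s(b)=\delta s_0(b)\delta^{-1}.
$$
Since $\psi_3(s_0(ab))=0$, we find $\psi_3(s(ab))=-2\psi_3(\delta)\neq0$. By Lemma \ref{obstruction}, the induced section is not valuative over $k(\sqrt{-1})$, and hence not over $k$.
\end{proof}

\subsection{Curves of genus one}\label{genusone}
Sections of an elliptic curve $E$ correspond to cocycles with values in $\pi_1(E_{\kbar})$. If $E$ is the twist of $E_q$ by a character $\varepsilon$ of order at most two, and $\ell$ is invertible in $k$, there is an exact sequence
\begin{equation}\label{tate}
0\to\Z_\ell(1)(\varepsilon)\to T_\ell E\to\Z_\ell(\varepsilon)\to0.
\end{equation}
The surjection is the limit of the $\psi_{\ell^n}$. Up to sign, the connecting map is the cup product with the Kummer class $(q)$.

\begin{proof}[Proof of Theorem \ref{main3}]
We first produce non-valuative sections in genus one, using Lemma \ref{obstruction} in each case.

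If $k$ has characteristic $p>0$, the $\psi_{p^n}$ identify the pro-$p$ part of $\pi_1(E_{q,\kbar})$ with the trivial module $\Z_p$. Artin--Schreier--Witt theory gives a non-zero character $\Gal_k\to\Z_p$, which defines a non-valuative section.

If $k$ has mixed characteristic, take $q=p$. Since $p$ is a norm from every $\Q_p(\mu_{p^n})$, we have $\log\chi_p\cup(p)=0$ in $H^2(\Q_p,\Z_p(1))$. So $\log\chi_p$ lifts to $T_pE_q$. It remains non-zero on $\Gal_k$, because $k$ is discretely valued.

If $p=0$ and $\chi_\ell^2=1$, take $\varepsilon=\chi_\ell$ and let $q$ be a uniformiser. Then $\Z_\ell(\varepsilon)\cong\Z_\ell(1)$, and $2(q)\cup(q)=0$ by graded commutativity. So $2(q)$ lifts to $T_\ell E$. This class is non-zero on inertia, so the resulting section is not valuative over the splitting field of $\varepsilon$, and hence not over $k$.

Conversely, suppose that $p=0$ and $\chi_\ell^2\neq1$ for all $\ell$. Then $|\Gal_{\kappa_0}|>2$, so (V) holds by Theorem \ref{main1}. Neighbourhoods of a section of a genus one curve have genus one. It is therefore enough to find a fixed point on a genus one curve $X$ with a section $s$. If $X_\Omega$ has good reduction, the generic point of the reduction gives one.

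Otherwise the skeleton of $X_\Omega$ is a circle, and $X_L\cong E_q$ for some finite Galois extension $L/k$. The map $\psi=(\psi_n)\colon\pi_1(X_L)\to\widehat\Z$ classifies the finite topological covers of $X_L^{an}$. So its kernel is normal in $\pi_1(X)$, and $\pi_1(X)$ acts on $\widehat\Z$ by signs. Let $\phi_\ell\colon\Gal_L\to\Z_\ell$ be the $\ell$-component of $\psi\circ s$. For $\tau$ in the inertia group of $L$ and $g\in\Gal_k$, we have
$$
\chi_\ell(g)\phi_\ell(\tau)=\phi_\ell(g\tau g^{-1})=\pm\phi_\ell(\tau).
$$
Thus $\phi_\ell$ is unramified. By \eqref{tate} we have $\phi_\ell\cup(q)=0$. Taking residues modulo each $\ell^n$ gives $v_L(q)\phi_\ell=0$, where $v_L$ is the normalised valuation. So $\phi_\ell=0$ for every $\ell$.

It follows that $s(\Gal_L)$ acts trivially on the skeleta of all the $E_{q^n}$. Subdivide the skeleton of $X_\Omega$ equivariantly, so that no edge is reversed. The inverse limit of its finite cyclic covers is a tree for the set of all primes, and $\Gal(L/k)$ acts on it through $s$. By Theorem \ref{ZM}(3) it has a fixed vertex, whose image in $X^{an}_\Omega$ is a fixed point.
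\end{proof}

\end{document}
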